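# Chaos in the Perturbed Fractional Oscillator at Every Order Between One and Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodically forced Duffing oscillator with a Caputo derivative of order $\alpha$. For every $1<\alpha<2$ we prove that it has a compact global attractor, and that this attractor has positive topological entropy for an open set of amplitudes and frequencies. The memory is not truncated, and $\alpha$ need not be close to 2. For $\alpha\le1$ the entropy is zero, so the range of orders cannot be extended downward.

## I. Introduction

Chaos in a system with long memory is much easier to observe than to establish. A basic example is the fractional Duffing oscillator
$$D^\alpha x-x+x^3=F\sin\nu t .\tag{1}$$
Zaslavsky, Stanislavsky and Edelman [1] simulated it for several orders between 1.7 and 1.9, and called the irregular motion they saw a fractional chaotic attractor (FCA). They interpreted it, for small $2-\alpha$, through an ordinary oscillator with friction, and left open the role of the algebraically decaying memory. In this paper we prove that chaos occurs in (1) for all $1<\alpha<2$, by a mechanism in which this memory is the cause.

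Related work includes simulations of other fractional Duffing systems [2], Melnikov thresholds computed from an equivalent integer-order equation [3], a numerically verified horseshoe in a fractional system [4], and a numerical study of the dissipation produced by the Caputo derivative [5]. For scalar equations of order below one there are theorems on attractors [6] and on the ordering of solutions [7]. We know of no earlier proof of chaos for (1) at any $1<\alpha<2$, nor of the ultimate boundedness of its solutions. The usual route through a return map is unavailable, because the equation does not define a flow in the plane and even periodic solutions are absent [8].

We take a slow force whose amplitude almost destroys one potential well. Once per period the solution comes to a fold, where it may follow the unstable branch for a while before falling back. Such an excursion is called a canard [9]. For $\alpha>1$ the memory of a canard suppresses later canards, and its duration can be tuned to set the waiting time until the next one. Canards are a classical source of chaos in forced relaxation oscillators [10], and shooting has been used to obtain chaos in the ordinary Duffing equation [11]. The feedback that we derive resembles the refractory memory of the neuron models in [12].

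Section II contains definitions. Section III describes the decay toward the stable branch, and Sec. IV the passage through the fold. The main theorems are stated and proved in Sec. V. Two appendices contain the proof of the decay estimate and of the global bounds.

## II. Definitions

Let $1<\alpha<2$, $\beta=\alpha-1$ and $f(x)=x-x^3$. We write $I^\delta$ for the Riemann–Liouville integral of order $\delta$, and $D^\alpha=I^{2-\alpha}d^2/dt^2$ for the Caputo derivative with lower terminal $0$. Equation (1) is equivalent to
$$x=x(0)+\dot x(0)t+I^\alpha[f(x)+F\sin\nu t].$$
Its solution is unique, depends continuously on the data, and continues while it is bounded [13]. Differentiation shows that $\dot x$ is absolutely continuous, and is $C^1$ for $t>0$. Blow-up is excluded in Appendix 2.

We extend each solution to the left of the terminal by its tangent line. Two integrations by parts then give
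$$D^\alpha y(t)=\int_0^\infty K(u)\,[y(t-u)-y(t)+u\dot y(t)]\,du,\qquad K(u)=\frac{u^{-1-\alpha}}{\Gamma(-\alpha)}>0 .\tag{2}$$
Formula (2) also defines $D^\alpha$ for any Lipschitz function on a left half-line that is $C^2$ near $t$. Splitting the history at a time $\xi<t$ gives
$$D^\alpha y=\partial^\beta v+H_\xi,\qquad H_\xi(t)=\int_{-\infty}^{\xi}K(t-u)\,[y(u)-y(\xi)]\,du .\tag{3}$$
Here $v=\dot y$ to the right of $\xi$, $v=0$ to the left, and
$$\partial^\beta v=\frac{d}{dt}I^{1-\beta}v=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{v(t)-v(t-u)}{u^{1+\beta}}\,du .$$
The last expression shows that $v\,\partial^\beta v\ge\frac12\partial^\beta(v^2)$, a known inequality (cf. [14]). Hence
$$\int_\xi^T v\,\partial^\beta v\,dt\ \ge\ \frac{(T-\xi)^{-\beta}}{2\Gamma(1-\beta)}\int_\xi^T v^2\,dt .\tag{4}$$

Let $\mathcal N(n)$ be the largest number of solutions with $|x|\le R$ for $t\ge0$, any two of which differ by at least $r$ at one of the times $t_*+2\pi m/\nu$, $0\le m<n$. The *entropy per period* $h_{\rm top}$ is the supremum over $R,r>0$ and $t_*\ge0$ of $\limsup n^{-1}\ln\mathcal N(n)$.

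The *global attractor* $\mathcal A$ is the closure of the set of all limits of $x(\cdot+2\pi n_k/\nu)$, where $x$ is any solution and $n_k\to\infty$. The topology is that of locally uniform convergence on $\mathbb R$. The shift by one period acts on $\mathcal A$ and replaces the Poincaré map.

## III. Decay toward the stable branch

We start with the linear equation $D^\alpha y+Ay=\Phi$, $A>0$. In terms of Mittag-Leffler functions its solution is [13]
$$y=y(0)\,\dot e_A(t)+\dot y(0)\,e_A(t)+\int_0^tG_A(t-u)\Phi(u)\,du,\tag{5}$$
where $e_A=tE_{\alpha,2}(-At^\alpha)$ and $G_A=t^{\alpha-1}E_{\alpha,\alpha}(-At^\alpha)$. Also $\int_0^\infty G_A\,dt=1/A$. As $X\to+\infty$ one has [15, Theorem 1.4]
$$E_{\alpha,\delta}(-X)=\frac{1}{X\,\Gamma(\delta-\alpha)}+O(X^{-2}).$$
The first term vanishes for $\delta=\alpha$ and $\delta=\alpha-1$. Therefore, uniformly for $A$ in compact subsets of $(0,\infty)$,
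$$|e_A|\le\frac{C}{(1+t)^{\alpha-1}},\quad|\dot e_A|\le\frac{C}{(1+t)^{\alpha}},\quad|G_A|\le\frac{C}{(1+t)^{1+\alpha}},\quad|\dot G_A|\le\frac{Ct^{\alpha-2}}{(1+t)^{2\alpha}} .\tag{6}$$

For the nonlinear equation we use the slow time $\tau=\nu t-\pi/2$, with derivatives denoted by primes. Put $\mu=\nu^\alpha$, $\tau_0=-\pi/2$ and $F_c=2/(3\sqrt3)$, and consider
$$\mu D^\alpha x=f(x)+F\cos\tau,\qquad F=F_c+\lambda\mu,\qquad x(\tau_0)=-1,\quad x'(\tau_0)=-\sigma .\tag{7}$$
The parameters $\lambda$ and $\sigma$ stay in fixed bounded sets. The constants $C,c>0$, and the meaning of "small $\nu$", are uniform in these parameters and in the number of periods elapsed.

By the triple-angle formula, $f(x)+F_c\cos\tau=0$ has the smooth solution
$$p(\tau)=-\frac{2}{\sqrt3}\cos\frac{\tau+\pi}{3}.$$
Let $S$ be the $2\pi$-periodic function equal to $p$ on $[-2\pi,0]$. It is the lower stable branch, and $S(\tau_0)=-1$. At the *folds* $\tau=2\pi n$ it has corners, where $S=-1/\sqrt3$. Just after $\tau=0$ the function $p$ is the unstable branch, and
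$$\psi(\tau):=p(\tau)-S(\tau)=2\sin(\tau/3),\qquad 0\le\tau\le2\pi .$$
We write $w=x-S$. The following lemma is proved in Appendix 1.

**Lemma 1.** For $0<s\le\frac12$ there are $\kappa\in(0,1)$, $L$ and $C_s$ such that the following holds for small $\nu$. Let $[\tau_1-L\nu,\tau_2]$ lie at distance at least $s$ from the folds. Suppose that either $\tau_1=\tau_0$, or $|x|\le3$ on $[\tau_0,\tau_1]$ and $|w|\le\kappa$ on $[\tau_1-L\nu,\tau_1]\subset[\tau_0,\infty)$. Then on $(\tau_1,\tau_2]$
$$|w|\le\kappa,\qquad |w|+\nu|w'|\le C_s\,\mu\,(\tau-\tau_1)^{-\alpha}.$$

## IV. Passage through the fold

Since $p'(0)=1/3$, the left derivative of order $\alpha$ of $S$ at a fold is
$$\lambda_*=\int_0^\infty K(u)\,[S(-u)-S(0)+u/3]\,du .\tag{8}$$
Write $\lambda=\lambda_*+b$. We shall see that the passage through the $n$-th fold is decided by
$$\Delta_n=b-\int_{-\infty}^{2\pi n-1}K(2\pi n-u)\,w(u)\,du .\tag{9}$$

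Call $x$ *ready* at fold $n$ if $|x|\le3$ on $[\tau_0,2\pi n-\frac43]$ and $|w|\le\nu$ on $[2\pi n-\frac32,2\pi n-\frac43]$. Since $\mu=o(\nu)$, Lemma 1 shows that the solutions of (7) are ready at fold $0$.

For the rest of this section $x$ is ready at fold $n$, and time is shifted so that this fold is at $\tau=0$. Let $q=S$ for $\tau\le0$, let $q=p$ for $\tau\ge0$, and put $z=x-q$. Lemma 1 gives, for each fixed $s>0$ and small $\nu$,
$$|z|+\nu|z'|\le C\mu\ \text{ on }[-\tfrac54,-\tfrac12],\qquad |z|\le C_s\mu\ \text{ on }[-1,-s].\tag{10}$$
At earlier times $|z(u)|\le C(1+|u|)$. By (3) with $\xi=-1$, on $(-1,1]$ we have
$$\mu\,\partial^\beta v=g+\mu h,\qquad g=(1-3p^2)z-3pz^2-z^3,\qquad h=\lambda\cos\tau-D^\alpha q-H_{-1},\tag{11}$$
where $v=z'$ for $\tau>-1$ and $v=0$ before. The function $D^\alpha q$ is smooth on $[-1,1]$ and equals $\lambda_*$ at $0$.

On $[-\frac54,-1]$, (10) gives $|z(u)-z(-1)|\le C\mu\min(1,|u+1|/\nu)$. With $d=\tau+1$ it follows that
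$$|h|\le C+C\mu\min(d^{-\alpha},\nu^{-1}d^{1-\alpha}),\qquad|h'|\le C+C\mu d^{-1-\alpha},\qquad h(0)=\Delta_n+O(\mu).\tag{12}$$
Define the nondecreasing functions
$$\mathcal E(T)=\mu^2+\int_{-1}^T(\mu z'^2+z^2)\,d\tau,\qquad Y(T)=\int_0^Tg^2\,d\tau .$$

**Lemma 2.** Let $\nu$ be small, $T\in[-\frac12,1]$, and $z\le\frac12$ on $[-1,T]$. Then $z>-2$ and $|x|\le3$ on $[-1,T]$, and

(a) $\mathcal E(T)\le C_1\,(z(T)^2+\mu^2)$;

(b) $\max_{[-1,T]}z^2\le C\mu^{-1/2}\mathcal E(T)$;

(c) $Y(T)\le C_2\,(\nu^{2-\alpha}z(T)^2+\mu^2)$ if $T\ge0$.

*Proof.* We have $g=\partial_zW$, where $W=\frac12(1-3p^2)z^2-pz^3-\frac14z^4$. On $[-1,1]$ we have $p'>0$ and $-3p>0.6$. Hence
$$\partial_\tau W=p'z^2(-3p-z)\ge cz^2\qquad\text{for }z\le\tfrac12 .$$

Multiply (11) by $z'$ and integrate over $[-1,T]$. By (10) and (12), the interval $[-1,-1+\nu]$ contributes $O(\mu^2)$ to $\mu\int z'h$. On the remaining interval we integrate by parts. There $h$ is bounded, $\int|h'|\le C$, and $h'$ is bounded for $\tau\ge-\frac12$. Thus
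$$\Big|\mu\int_{-1}^Tz'h\,d\tau\Big|\le C\mu\big(\mu+|z(T)|+\|z\|_{L^2(-1,T)}\big).$$
Using (4) and $W(z(-1),-1)=O(\mu^2)$, and absorbing the $L^2$ term, we obtain
$$c\,\mathcal E(T)\le W(z(T),T)+C\mu|z(T)|+C\mu^2 .$$
Since $W(-2,T)\le-2$, the value $z=-2$ is never reached. So $z$ is bounded, $W\le Cz^2$, and (a) follows. Part (b) follows from $z(u)^2\le z(-1)^2+2\|z\|_{L^2}\|z'\|_{L^2}$.

For (c), take a smooth $\chi\ge0$ of unit mass supported in $[0,1]$, and put $\chi_\nu=\nu^{-1}\chi(\cdot/\nu)$. On $[0,T]$, equation (11) gives
$$g=(g-\chi_\nu*g)+\mu\,(\partial^\beta\chi_\nu)*v-\mu\,\chi_\nu*h .$$
All convolutions involve only earlier times. The function $\partial^\beta\chi$ is bounded and is $O(u^{-1-\beta})$ at infinity, so $\mu\|\partial^\beta\chi_\nu\|_{L^1}=C\nu$. Also $|dg/d\tau|\le C(|z'|+|z|)$. Therefore
$$Y(T)\le C\nu^2\int_{-1}^T(z'^2+z^2)\,d\tau+C\mu^2\le C\nu^{2-\alpha}\mathcal E(T)+C\mu^2,$$
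and (a) completes the proof. ∎

By (a), $z$ cannot change sign once $\mathcal E$ exceeds $C_1\mu^2$. We now show that a solution caught below the unstable branch falls quickly to the stable one.

**Lemma 3.** For $0<\eta<\frac18$ there is $\Lambda>0$ such that the following holds for small $\nu$. Suppose that $z\le\frac12$ on $[-1,1]$ and $z\le-\Lambda\mu$ on $[\theta,1]$, where $0\le\theta\le\frac12$. Then $|w|\le\nu$ on $[\theta+\eta,2\pi-1]$, and $x$ is ready at the next fold.

*Proof.* Take $\kappa$ and $L$ from Lemma 1 with $s=\eta/4$. On $[0,1]$ the cubic factors as
$$g=-zw\Big(x-\frac2{\sqrt3}\cos\frac\tau3\Big),$$
so $|g|\ge|zw|$ when $z\le0$. On the set $B=\{\tau\in[\theta,1]:|w|\ge\kappa/2\}$ we therefore have $Y'\ge\kappa^2z^2/4$.

The part of $B$ where $Y\le2C_2\mu^2$ has measure at most $8C_2/(\kappa\Lambda)^2$. On the rest of $B$, Lemma 2(c) gives $(\ln Y)'\ge c\kappa^2\nu^{\alpha-2}$. Since $Y\le C$, this part has measure at most $C\kappa^{-2}\nu^{2-\alpha}\ln(1/\mu)$. Hence $|B|<\eta/16$ for large $\Lambda$ and small $\nu$.

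Cut $[\theta+\eta/4,\theta+\eta/2]$ into intervals of length $L\nu$, discarding the remainder. At least $\eta/(8L\nu)$ of them contain a point outside $B$. Lemma 2(a) gives $\int_0^1w'^2\le C/\mu$, so on one of these intervals $\int w'^2\le CL\nu/(\eta\mu)$. The oscillation of $w$ there is at most $CL\eta^{-1/2}\nu^{1-\alpha/2}<\kappa/2$. Thus $|w|\le\kappa$ on that interval. Apply Lemma 1 from its right end, and use $\mu=o(\nu)$. ∎

Fix $\eta\in(0,\frac18)$. We say that $x$ *returns* at the fold if $z\le\frac12$ on $[-1,\frac12]$ and $z(\frac12)\le-\eta$.

**Proposition 4.** For small $\nu$, a ready solution has the following properties.

(i) If $\Delta_n\ge\eta$, it does not return.

(ii) If $\Delta_n\le-\eta$, it returns, and $z(\frac12)<-\eta$.

(iii) If it returns, then $z<\frac12$ on $[-1,1]$ and it is ready at the next fold. Moreover, there is a *duration* $\theta_n\in[0,\frac12]$, equal to $0$ when $\Delta_n\le-\eta$, such that
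$$|z|\le\eta\ \text{ on }[-1,-\eta]\cup[0,\theta_n),\qquad|w|\le\eta\ \text{ on }[\theta_n+\eta,2\pi-1].\tag{13}$$

*Proof.* Take $\Lambda$ from Lemma 3. Suppose first that $|\Delta_n|\ge\eta$, and let $s\le\frac16$ be a small number, fixed before $\nu$. On $[-3s,-s]$, (10) gives $g=-mz$ with $0<m(\tau)\le Cs$.

Let $\phi$ be smooth and of unit mass, with $0\le\phi\le C/s$, supported in either $[-3s,-2s]$ or $[-2s,-s]$. Integrating by parts twice and using (10), we find
$$\int\phi\,\partial^\beta v\,d\tau=\int\phi''\,I^{2-\alpha}[z-z(-1)]\,d\tau=O_s(\mu),$$
where the fractional integral starts at $-1$. Hence (11) and (12) give
$$\int\phi\,mz\,d\tau=\mu\,[\Delta_n+O(s)+O_s(\mu)].$$
For small $s$, and then small $\nu$, the bracket has the sign of $\Delta_n$ and modulus at least $\eta/2$.

The first choice of support and the Cauchy–Schwarz inequality give $\mathcal E(-2s)\ge c\eta^2\mu^2/s$. We take $s$ so small that this exceeds $C_1(\Lambda^2+1)\mu^2$. The second choice gives a time $\tau'\in[-2s,-s]$ at which $z$ has the sign of $\Delta_n$. By Lemma 2(a), $|z|\ge\Lambda\mu$ from $\tau'$ up to $1$, as long as $z$ has not exceeded $\frac12$. So $z$ keeps its sign.

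If $\Delta_n\ge\eta$, this proves (i). If $\Delta_n\le-\eta$, then $z\le-\Lambda\mu$ on $[\tau',1]$, and Lemma 3 applies with $\theta=0$. Since $\psi(\frac12)>2\eta$, we get $z(\frac12)=w(\frac12)-\psi(\frac12)<-\eta$. This proves (ii), and also (iii) in this case.

Now let $x$ return with $\Delta_n>-\eta$. Let $\theta_n$ be the first time in $[0,\frac12]$ at which $z\le-\eta$. Lemma 2(b) gives $\mathcal E(\theta_n)\ge c\eta^2\mu^{1/2}$. Lemma 2(a) then gives $z\le-c\eta\mu^{1/4}\le-\Lambda\mu$ on $[\theta_n,1]$, so Lemma 3 applies. Any positive value of $z$ on $[-\frac12,\theta_n]$ is followed by a zero of $z$. Parts (a) and (b) at that zero show that the value is at most $C\mu^{3/4}$. Together with (10), this proves (iii). ∎

## V. Fractional chaotic attractor

A canard of duration $\theta$ acts on the fold $j$ periods later through
$$k_j(\theta)=\int_0^\theta K(2\pi j-u)\,\psi(u)\,du .$$
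For an integer $N\ge1$ put $b_N=\frac12k_{N+1}(\frac13)$. Call a sequence of signs *admissible* if it has no more than $N$ consecutive minus signs. The number of admissible words of length $n$ grows like $\rho_N^n$, where $\rho_N\in(1,2)$ solves $\rho^{-1}+\dots+\rho^{-N-1}=1$. Note that $\rho_N\to2$ as $N\to\infty$.

**Theorem 1.** Let $1<\alpha<2$, $N\ge1$ and $0<b_-<b_N$. There are $\nu_0,r,\theta_*>0$, $\sigma_1>2$ and an integer $n_0$ with the following property. Let
$$0<\nu<\nu_0,\qquad F=\frac{2}{3\sqrt3}+(\lambda_*+b)\,\nu^\alpha,\qquad b_-\le b\le b_N,\tag{14}$$
and put $t_n=(2\pi n+\pi/2+\theta_*)/\nu$. For every admissible sequence $(\omega_n)_{n\ge n_0}$ there is $\sigma\in[2,\sigma_1]$ such that the solution of (1) with $x(0)=-1$, $\dot x(0)=-\nu\sigma$ satisfies $|x|\le3$ for $t\ge0$, and
$$\omega_n\Big(x(t_n)+\frac1{\sqrt3}\Big)\ge r\qquad\text{for all }n\ge n_0 .\tag{15}$$
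In particular, $h_{\rm top}\ge\ln\rho_N>0$.

*Proof.* **Step 1: the memory.** Before the initial time, $w(u)=\sigma(\tau_0-u)-1-S(u)$. Its contribution to the integral in (9) is
$$P_n(\sigma)=\frac{\sigma d^{1-\alpha}}{\Gamma(2-\alpha)}-\int_0^\infty K(d+u)\,[1+S(\tau_0-u)]\,du,\qquad d=2\pi n-\tau_0\ge\frac\pi2 .$$
Since $|1+S|\le1$, the derivative of this expression in $d$ is at most $K(d)(1-\sigma d/\alpha)$, which is negative for $\sigma\ge2$. Thus $P_n(\sigma)$ decreases strictly to $0$ as $n\to\infty$. It increases without bound in $\sigma$. Choose $n_0\ge0$ and then $\sigma_1>2$ so that
$$P_{n_0}(2)\le b_-/2,\qquad P_{n_0+N}(\sigma_1)\ge2b_N .$$

Suppose that a solution has returned at the folds $0,\dots,n-1$, and define
$$M_n=P_n(\sigma)+\sum_{m<n}k_{n-m}(\theta_m).$$
By (13), on the period around fold $m$ the function $w$ differs from $\psi\,1_{[0,\theta_m]}$ by at most $20\eta$ in $L^1$. On $[\tau_0,-1]$ its $L^1$ norm is at most $\eta$, by Lemma 1. Since $\sum_{j\ge0}K(2\pi j+1)<\infty$,
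$$|\Delta_n-b+M_n|\le C_*\eta,\tag{16}$$
where $C_*$ depends only on $\alpha$. In particular, errors do not accumulate with $n$.

**Step 2: the memory fades.** There is $\gamma>0$, independent of $n$, $\eta$ and $\nu$, such that
$$M_n\ge b_-/2\quad\Longrightarrow\quad M_{n+1}\le M_n-\gamma+k_1(\theta_n).\tag{17}$$
Indeed, no term of $M_n$ increases from one period to the next, and the only new term is $k_1(\theta_n)$. Choose $J$ with $P_J(\sigma_1)+\sum_{j>J}k_j(\frac12)\le b_-/4$. For $n<J$, the difference $P_n-P_{n+1}$ has a positive minimum over $\sigma\in[2,\sigma_1]$. For $n\ge J$, the terms $k_j(\theta_{n-j})$ with $j\le J$ add up to at least $b_-/4$. Each of them is multiplied in the next period by at most $(J/(J+1))^{1+\alpha}<1$. This proves (17).

Fix $\theta_*\in(0,\frac13)$ with $k_1(\theta_*)<\gamma/2$. Then fix $r>0$ with
$$p(\theta_*)\ge-1/\sqrt3+2r,\qquad S(\theta_*)\le-1/\sqrt3-2r .$$
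Next choose $\eta<\min(\frac18,r,\theta_*)$ with $(2C_*+2)\eta\le\frac12\min(\gamma,b_-)$. Finally choose $\nu_0$ so that the preceding results hold for this $\eta$.

If $|\Delta_n|\le\eta$ and the solution returns at fold $n$, then (16) gives $M_n\ge b_-/2$. By (16) and (17),
$$\Delta_{n+1}\ge\eta+\gamma/2-k_1(\theta_n).\tag{18}$$

**Step 3: shooting.** We construct nested compact intervals $\Sigma_n\subset[2,\sigma_1]$ whose solutions all return at the folds before $n$. On $\Sigma_n$ the function $\Delta_n$ is continuous in $\sigma$. Call an endpoint *hot* if $\Delta_n\ge\eta$ there. Call it *cold* if $M_n\ge2b_N$ there, which implies $\Delta_n<-\eta$ by (16). Given one endpoint of each kind, we can take either of two steps.

*Minus step.* Let $\Sigma_{n+1}$ be the largest subinterval that contains the cold end and on which $\Delta_n\le-\eta$. All its solutions return with $\theta_n=0$. At the new endpoint $\Delta_n=-\eta$, so by (18) this endpoint is hot at fold $n+1$. The cold endpoint is retained.

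*Plus step.* Choose a subinterval on which $|\Delta_n|\le\eta$, with $\Delta_n=-\eta$ at one end $\sigma'$ and $\Delta_n=\eta$ at the other. In the time variable centred at fold $n$, the conditions
$$z<\tfrac12\ \text{ on }[-1,\tfrac12],\qquad z(\tfrac12)<-\eta$$
are open in $\sigma$. By Proposition 4 they hold at $\sigma'$ and fail at the other end. Moving from $\sigma'$, let $\sigma''$ be the first point where they fail. Let $\Sigma_{n+1}$ be the interval between $\sigma'$ and $\sigma''$. Returning is a closed condition, so all solutions in $\Sigma_{n+1}$ return.

By (18), $\sigma'$ is hot at fold $n+1$. At $\sigma''$, Proposition 4(iii) gives $z<\frac12$, so $z(\frac12)=-\eta$. If $\theta_n\le\frac12-\eta$, then (13) would give $z(\frac12)\le\eta-\psi(\frac12)<-\eta$. Hence $\theta_n>\frac13$ at $\sigma''$. Since $k_j(\theta_n)\ge2b_N$ for $1\le j\le N+1$, this endpoint stays cold at the next $N+1$ folds, for as long as it is retained.

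We start with $\Sigma_0=[2,\sigma_1]$. The endpoint $\sigma_1$ is cold at every fold up to $n_0+N$. At the folds before $n_0$ we take minus steps, allowing the interval to stay unchanged if $\Delta_n\le-\eta$ throughout. Once the interval has been shortened, its new endpoint is hot, and each later minus step again produces a hot endpoint. If it is never shortened, then $\sigma=2$ is hot at fold $n_0$ by (16), because $M_{n_0}=P_{n_0}(2)\le b_-/2$.

From fold $n_0$ on we take the step prescribed by $\omega_n$. Admissibility ensures that a cold endpoint is always available.

**Step 4: reading the signs.** Take $\sigma\in\bigcap_n\Sigma_n$. The solution returns at every fold, so $|x|\le3$. Both steps ensure that $\Delta_n\le\eta$ for every $n$.

If $\omega_n=-$, then $\theta_n=0$, and (13) gives $x(t_n)\le S(\theta_*)+\eta$. If $\omega_n=+$, then (18) and $\Delta_{n+1}\le\eta$ force $k_1(\theta_n)\ge\gamma/2$. Hence $\theta_n>\theta_*$, and (13) gives $x(t_n)\ge p(\theta_*)-\eta$. This proves (15). Solutions with different words differ by at least $2r$ at a sampling time, which gives the entropy bound. ∎

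Theorem 1 also gives exponential sensitivity of the kind seen numerically in [1]. Among the solutions realizing the words of length $n$, two have initial velocities within $O(\rho_N^{-n})$ of each other. They are at least $2r$ apart at one of the first $n$ sampling times.

**Theorem 2.** Let $1<\alpha<2$, and let $F$ and $\nu>0$ be arbitrary. There is $R$, independent of the initial data, such that every solution of (1) satisfies $\limsup_{t\to\infty}|x(t)|\le R$. The set $\mathcal A$ is compact, is invariant under the shift by one period, and attracts the shifts of every solution. For the parameters (14), the shift on $\mathcal A$ has topological entropy at least $\ln\rho_N$.

*Proof.* The bound is proved in Appendix 2. Differentiating (5) with $A=1$ then bounds $\limsup|\dot x|$ independently of the data. The Arzelà–Ascoli theorem gives compactness and attraction, and invariance follows from the definition.

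For the parameters (14), choose an admissible sequence that contains every admissible word infinitely often. Let $\Omega\subset\mathcal A$ be the set of limits of the shifts of the corresponding solution. By (15), the map
$$y\mapsto\big(\operatorname{sign}(y(t_m)+1/\sqrt3)\big)_{m\in\mathbb Z}$$
is continuous on $\Omega$, and it commutes with the shift. By compactness it is onto the set of two-sided admissible sequences, whose entropy is $\ln\rho_N$. ∎

The restriction $\alpha>1$ is necessary. This is a short consequence of a theorem of Cong and Tuan [7, Theorem 4]: distinct solutions of a scalar Caputo equation of order $0<\alpha<1$ never meet, if the right-hand side is continuous and is Lipschitz in $x$.

**Proposition 5.** For $0<\alpha\le1$, equation (1) has $h_{\rm top}=0$ for all $F$ and $\nu$.

*Proof.* Truncate $f$ outside $[-R,R]$. Solutions bounded by $R$ are then ordered, by [7] or, for $\alpha=1$, by uniqueness. Along an ordered family counted by $\mathcal N(n)$, the sums $\sum_{m<n}x(t_*+2\pi m/\nu)$ increase in steps of at least $r$ and lie in $[-nR,nR]$. Hence $\mathcal N(n)\le1+2nR/r$. ∎

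## VI. Conclusions

Among the orders $0<\alpha<2$, equation (1) has positive entropy for some force exactly when $\alpha>1$. At each such order, the entropy per period exceeds any given number below $\ln2$ on an open set of $(F,\nu)$. The algebraic memory is the source of this chaos. It supplies the delayed negative feedback in (9), through a kernel that changes sign at $\alpha=1$ and vanishes at $\alpha=2$.

The FCA obtained here is a global attractor of positive entropy. We have not shown that a set of initial data of positive area moves chaotically, and we have not estimated $\nu_0$. Chaos at the particular parameters simulated in [1], and the pseudochaotic attractor proposed there, remain unproved.

## Appendix 1. Proof of Lemma 1

Constants here may depend on $s$. Let $\tilde S$ be a smooth $2\pi$-periodic function equal to $S$ at distance at least $s/2$ from the folds. Its Caputo derivative with terminal $\tau_0$ is bounded, by (2). The function $y=x-\tilde S$ has $y(\tau_0)=0$ and $|y'(\tau_0)|\le C$.

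Fix $\tau\in[\tau_1,\tau_2]$ and put $A=-f'(S(\tau))\in[c,3]$. Formula (5) gives
$$y(\tau)=\nu y'(\tau_0)\,e_A\Big(\frac{\tau-\tau_0}{\nu}\Big)+\int_{\tau_0}^\tau G_A\Big(\frac{\tau-u}{\nu}\Big)\Phi(u)\,\frac{du}{\nu},\tag{19}$$
where $\Phi=f(x)+F\cos u+Ay-\mu D^\alpha\tilde S$. This function is bounded while $|x|\le3$. On the part of the integration range with $u\ge\tau_1-L\nu$ we have $y=w$, and Taylor's formula gives
$$|\Phi(u)|\le C\,(|w(u)|+\tau-u)\,|w(u)|+C\mu .$$
By (6), the kernel $\nu^{-1}|G_A(\cdot/\nu)|$ has mass at most $C$ and first moment at most $C\nu$. Its mass beyond a distance $d$ is at most $C\mu d^{-\alpha}$.

If $|w|\le\kappa$ on $[\tau_1,\tau]$, then (19) gives $|w(\tau)|\le C(\kappa^2+L^{-\alpha}+\nu)$. This is less than $\kappa$ if we take $\kappa$ small, then $L$ large, then $\nu$ small. By continuity, $|w|\le\kappa$ on all of $[\tau_1,\tau_2]$.

Now put $Q=\sup_{[\tau_1,\tau_2]}(\tau-\tau_1)^\alpha|w(\tau)|$ and $d=\tau-\tau_1\le2\pi$. Splitting the integral in (19) at $\tau-d/2$ gives
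$$|w(\tau)|\le C\mu d^{-\alpha}+C(\kappa+\nu)\,Q\,d^{-\alpha}.$$
For small $\kappa$ and $\nu$ this implies $Q\le C\mu$. Consequently $|\Phi|\le C\mu d^{-\alpha}$ on $[\tau-d/2,\tau]$.

Finally, differentiate (19) with $A$ held fixed, using $G_A(0)=0$. The kernel $\nu^{-1}|\dot G_A(\cdot/\nu)|$ obeys the same mass and tail bounds. The same splitting therefore gives $\nu|w'(\tau)|\le C\mu d^{-\alpha}$. ∎

## Appendix 2. Global bounds

**No blow-up.** Multiply (1) by $\dot x$ and use (3) and (4) with $\xi=0$, where $H_0=-\dot x(0)t^{-\beta}/\Gamma(1-\beta)$. Integrate the terms containing the force and $H_0$ by parts, away from $t=0$. On bounded time intervals this gives
$$\tfrac14x(T)^4-\tfrac12x(T)^2\le C\big(1+\max_{[0,T]}|x|\big),$$
which excludes blow-up.

**A Liouville property.** Let $X$ be bounded and continuous on $(-\infty,0]$, with
$$X=G_1*(X-X^3).\tag{20}$$
We show that $X(0)=0$. Since $\dot G_1$ is integrable and $G_1(0)=0$, differentiating (20) twice shows that $\dot X$ and $\ddot X$ are bounded and continuous. Cut off $X-X^3$ smoothly in the remote past, apply (5), and remove the cutoff by dominated convergence. This gives $D^\alpha X=-X^3$ in the sense of (2).

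Multiply by $\dot X$ and integrate over $[\xi,0]$, with $\xi<-1$. Use (3) and (4), and integrate $\dot XH_\xi$ by parts on $[\xi+1,0]$. The result is
$$\frac{X(0)^4}{4}+c\,|\xi|^{-\beta}\int_\xi^0\dot X^2dt\le\frac{X(\xi)^4}{4}+C\int_0^\infty\frac{|X(\xi-u)-X(\xi)|}{u^\alpha(1+u)}\,du .\tag{21}$$
The right side is bounded, so $\int_\xi^0\dot X^2\le C|\xi|^\beta=o(|\xi|)$. Hence there are $\xi_k\to-\infty$ with $\int_{\xi_k-k}^{\xi_k}\dot X^2\to0$. Along a subsequence, $X(\xi_k+\cdot)$ tends locally uniformly on $(-\infty,0]$ to a constant. By (20) and $\int G_1=1$, this constant is zero. The right side of (21) then tends to zero, so $X(0)=0$.

**Ultimate boundedness.** We use a rescaling argument in the manner of [16]. For $M\ge1$ and $t_*>0$, the function $X(t)=M^{-1}x(t_*+M^{-2/\alpha}t)$ satisfies
$$D^\alpha X+X=X-X^3+M^{-2}X+O(M^{-3}),$$
with terminal $-M^{2/\alpha}t_*$. We represent it by (5) with $A=1$.

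Suppose that some solution is unbounded. Choose $t_*\to\infty$ with $M=|x(t_*)|=\max_{[0,t_*]}|x|\to\infty$. The initial terms in (5) tend to zero. The remaining term is the convolution of $G_1$ with a uniformly bounded function, so it is equicontinuous. A subsequence converges to a bounded solution of (20) with $|X(0)|=1$, which is impossible.

Suppose next that there are bounded solutions with arbitrarily large $M=\limsup|x|$. For each, take $t_*$ so late that $|x(t_*)|\ge M/2$ and $|x|\le2M$ after $t_*/2$. By (6), we can also require that the initial terms and the history before $t_*/2$ contribute at most $1/M$ to $X$ on $[-M,0]$. The same limit gives a bounded solution of (20) with $|X(0)|\ge\frac12$, which is again impossible. This proves the bound in Theorem 2. ∎
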